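\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\vct}[1]{\boldsymbol{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\de}{\mathrm{d}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{\emph{#1.}}}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\title{Global Riemannian Consensus on\\ Simply Connected Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
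\maketitle

\begin{abstract}
Riemannian consensus brings the nodes of a network to agreement on a manifold by gradient descent on the sum of the squared distances between neighbors. Its guarantees on general manifolds are local. If a closed manifold is not simply connected, then for every metric some network has a spurious local minimum. We prove that, in every dimension other than four, this is the only obstruction. Each closed simply connected manifold carries a smooth metric for which, on every connected graph, the only local minima are the consensus configurations. With this metric and an arbitrarily small random perturbation, the algorithm converges almost surely from every initial condition. The main difficulty is the second homotopy group, which rules out the usual strict averaging of second variations. We overcome it by confining all local minima to an explicit convex three-dimensional core, in which the averaging is exactly critical and the equality case can be analyzed.
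\end{abstract}

\section{INTRODUCTION}

\IEEEPARstart{S}{uppose} that each node of a network holds a point of a manifold, such as an orientation or a subspace, and that the nodes must agree on one point by talking to their neighbors. Tron, Afsari and Vidal \cite{TAV13} proposed to run gradient descent on the sum of the squared geodesic distances along the edges. They proved convergence when the initial states are close together, and gave an example on the circle where the nodes never agree. They left open how the outcome depends on the topology of the manifold and of the network.

In Euclidean space, agreement is reached from every initial condition on every connected graph. The metric is a design choice in this algorithm, so it is natural to ask which manifolds admit a metric with a comparable guarantee.

\myparagraph{Prior work} On general manifolds, the analysis of intrinsic algorithms typically keeps the states in a convex set, both in \cite{TAV13} and in recent work such as \cite{NU26}. Global results have been obtained by changing the protocol, either with auxiliary variables in an ambient Euclidean space \cite{SS09} or, on $SO(3)$, by reshaping the cost using information about the graph \cite{TAV12}.

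For the unmodified cost, Markdahl \cite{Mar18,Mar19} found a topological obstruction: if the manifold is closed and not simply connected, long cycles have local minima other than consensus. He also observed that simple connectivity does not suffice for a \emph{given} metric, since a sphere with a narrow waist has such minima too.

The positive results that we know of concern special families. Gradient protocols synchronize all connected graphs on spheres of dimension at least two \cite{MTG18} and, with the chordal distance, on simply connected Stiefel manifolds \cite{MB24} and on some convex hypersurfaces \cite{Mar19b}. Closest to our setting, Kajigaya \cite{Kaj23} excluded nonconstant stable discrete harmonic maps from weighted graphs into K\"ahler $C$-spaces of positive holomorphic sectional curvature and into some compact symmetric spaces.

The standard tool for such results is to sum second variations over a family of vector fields, as Lawson and Simons did for currents \cite{LS73}; see also \cite{How85,HW86}. Elworthy and Rosenberg \cite{ER96} related these sums to the stability of stochastic flows. For a quadratic energy, a strictly negative sum forces both $\pi_1$ and $\pi_2$ to vanish \cite{HW86,ER96}. This leaves room for a second obstruction coming from $\pi_2$. Indeed, if $\pi_2\neq0$, every metric has a nonconstant energy-minimizing sphere \cite{SU81}, and one might expect a fine mesh to get caught on it.

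\myparagraph{Paper contributions} We show that there is no second obstruction. In dimension $n\neq4$, a closed manifold admits a metric without spurious local minima on any connected graph \emph{if and only if it is simply connected} (Theorem~\ref{thm:main}). We assume no symmetry, no curvature condition and nothing about the higher homotopy groups. The metric does not depend on the graph. Moreover, there is a fixed list of at most eight vector fields such that, from any configuration other than consensus, moving all the nodes along one of them lowers the cost at first or second order.

We also show that the same topological condition characterizes the manifolds on which some metric makes a slightly perturbed version of the algorithm converge from every initial condition.

The proof uses the averaging method of \cite{LS73} twice. The first application employs an exponential weight built from a Morse function, in the spirit of Witten \cite{Wit82}, and excludes minima outside a convex subset. The main new ingredient is that subset: a three-dimensional core that carries generators for all of $\pi_2$. It is a chain of round spheres strung along a line, with holes between them. The second application takes place in the core, where the average vanishes identically along the spheres and the line.

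\myparagraph{Paper outline} Background is collected in \S\ref{sc:background}. The algorithm and the main theorems are stated in \S\ref{sc:algorithm}. We construct the metric in \S\ref{sc:metric} and study convergence in \S\ref{sc:convergence}. The Appendix contains the proofs of the technical lemmas.

\section{MATHEMATICAL BACKGROUND}
\label{sc:background}

\subsection{Review of Riemannian consensus}

Throughout, $\M$ is a smooth, closed (compact, without boundary), connected manifold of dimension $n\geq1$. Given a smooth Riemannian metric $g$, we write $d$ for the distance and $R$ for the diameter of $\M$.

The network is a connected undirected graph $G=(V,E)$ with $N\geq2$ nodes, diameter $D$ and maximum degree $\deg(G)$. The set of neighbors of node $i$ is $N_i$. The cost of a configuration $\vct{x}=(x_1,\dots,x_N)\in\M^N$ is
\begin{equation}\label{eq:cost}
\varphi(\vct{x})=\frac12\sum_{\{i,j\}\in E}w_{ij}\,d^2(x_i,x_j),
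\end{equation}
where $w_{ij}=1$ unless we speak of a weighted graph, in which case the $w_{ij}$ are arbitrary positive numbers. The global minimizers form the diagonal $\calD\subset\M^N$ of \emph{consensus configurations}. A local minimizer outside $\calD$ is called \emph{spurious}.

Let $\Omega\subset\M^N$ be the open set of configurations in which no node lies in the cut locus of a neighbor. On $\Omega$ the cost is smooth, and $\grad_{x_i}\varphi=-\sum_{j\in N_i}\log_{x_i}x_j$. The algorithm of \cite{TAV13} is
\begin{equation}\label{eq:plain}
\vct{x}(l+1)=\exp_{\vct{x}(l)}\bigl(-\varepsilon\grad\varphi(\vct{x}(l))\bigr).
\end{equation}
We will use two standard estimates, proved in Section~\ref{ap:estimates} of the Appendix.

\begin{lemma}\label{lm:estimates}
There are constants $\mu_0\geq1$ and $r_0\in(0,R/2]$, depending only on $(\M,g)$, with the following properties. Let $\mu=\mu_0\deg(G)$ and $\beta=r_0^2/(2D)$.
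\begin{enumerate}
\item For all $\vct{x}\in\Omega$ and $\vct{v}\in T_{\vct{x}}\M^N$,
\[
\varphi(\exp_{\vct{x}}\vct{v})\leq\varphi(\vct{x})+\langle\grad\varphi(\vct{x}),\vct{v}\rangle+\frac{\mu}{2}\norm{\vct{v}}^2 .
\]
\item If $\varphi(\vct{x})\leq\beta$, then $\vct{x}\in\Omega$ and $\norm{\grad\varphi(\vct{x})}^2\geq\varphi(\vct{x})/(2ND)$.
\end{enumerate}
\end{lemma}

\subsection{Review of concepts from geometry and topology}

We denote the flow of a vector field $X$ by $\Phi^X_s$ and the Lie derivative by $\Lie_X$. Thus
\[
(\Phi^X_s)^*g=g+s\Lie_Xg+\tfrac{s^2}{2}\Lie_X^2g+O(s^3),\qquad \Lie_{\grad h}\,g=2\hess h .
\]
Inequalities between symmetric $2$-tensors are inequalities of quadratic forms. A compact domain, given near its boundary by $f\leq0$ with $\de f\neq0$, has \emph{strictly convex boundary} if $\hess f$ is positive definite on the tangent spaces of the boundary.

Besides the elementary theory of handles \cite{Kos93}, we use two results from topology. First, a closed simply connected manifold of dimension $2$ or $3$ is diffeomorphic to a sphere; in dimension $3$ this is Perelman's theorem \cite{MT07}. The second result is due to Smale.

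\begin{thm}[{\cite[Theorems 4.8 and 8.1]{Mil65}}]\label{thm:smale}
A closed simply connected manifold of dimension at least five has a handle decomposition, ordered by index, with exactly one $0$-handle and no $1$-handles.
\end{thm}

\section{RIEMANNIAN CONSENSUS WITH VANISHING PERTURBATIONS}
\label{sc:algorithm}

The iteration \eqref{eq:plain} cannot leave a critical point, so no metric makes it converge from \emph{every} initial condition on all graphs. As is common in nonconvex optimization \cite{GHJY15}, we add a small random term. We scale it by a running local estimate $r_i$ of the disagreement, so that it dies out at consensus.

Fix a step size $\varepsilon>0$ and an amplitude $\sigma\geq0$, and set $r_i(-1)=0$. At iteration $l\geq0$, node $i$ computes
\begin{align}
r_i(l)&=\max_{j\in N_i\cup\{i\}}\max\Bigl\{d\bigl(x_i(l),x_j(l)\bigr),\ \tfrac12r_j(l-1)\Bigr\},\label{eq:radius}\\
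x_i(l+1)&=\exp_{x_i(l)}\Bigl(\varepsilon\sum_{j\in N_i}\log_{x_i(l)}x_j(l)+\varepsilon\sigma\,r_i(l)\,\xi_i(l)\Bigr).\label{eq:protocol}
\end{align}
Given the past, the vectors $\xi_i(l)$ are independent and uniform in the unit balls of the tangent spaces. At a cut point, $\log$ denotes the initial velocity of any minimizing geodesic. The protocol uses only communication between neighbors, and for $\sigma=0$ it is \eqref{eq:plain}.

Our main result is the following characterization.

\begin{thm}\label{thm:main}
For a closed connected manifold $\M$ of dimension $n\neq4$, the following are equivalent.
\begin{enumerate}
\item $\M$ is simply connected.
\item $\M$ has a smooth metric for which $\varphi$ has no spurious local minimizer on any connected graph.
\item $\M$ has a smooth metric with the following property. For every connected graph, every $\varepsilon\in(0,1/\mu]$, every sufficiently small $\sigma>0$ and every initial condition, the states of \eqref{eq:radius}--\eqref{eq:protocol} converge almost surely to a common point.
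\end{enumerate}
\end{thm}

The implication from 2) to 3) is Theorem~\ref{thm:convergence}. Each of 2) and 3) implies 1) by Proposition~\ref{prop:obstruction}, which is essentially Markdahl's obstruction. The substance of the theorem is that 1) implies 2), and we prove this in a stronger form.

\begin{thm}\label{thm:fields}
Let $\M$ be closed and simply connected, with $n\neq4$. There are a smooth metric $g$ and a set $\mathcal{F}$ of at most eight smooth vector fields on $\M$ with the following property. For every connected weighted graph and every $\vct{x}\notin\calD$, there are $X\in\mathcal{F}\cup(-\mathcal{F})$ and $c>0$ such that
\begin{equation}\label{eq:descent}
\varphi\bigl(\Phi^X_s(x_1),\dots,\Phi^X_s(x_N)\bigr)\leq\varphi(\vct{x})-cs^2
\end{equation}
for all sufficiently small $s>0$.
\end{thm}

In particular, the Hessian of $\varphi$ has a negative eigenvalue at every critical point in $\Omega\setminus\calD$. Every such point is therefore a linearly unstable fixed point of the unperturbed iteration \eqref{eq:plain}.

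\myparagraph{Examples} The rotation groups of dimension at least three and the real Grassmannians of dimension at least two have fundamental group of order two, so no metric on them satisfies 2). Their double covers, the spin groups and the oriented Grassmannians, are simply connected. Theorem~\ref{thm:fields} also applies to manifolds far from the homogeneous ones, such as connected sums of any number of copies of $\Sphere{2}\times\Sphere{3}$, or simply connected projective varieties of complex dimension at least three.

\section{METRICS WITHOUT SPURIOUS MINIMA}
\label{sc:metric}

The proof of Theorem~\ref{thm:fields} has four parts.
\begin{enumerate}
\item We give a test for descent along a vector field (\S\ref{sc:test}).
\item We show how to confine the configurations that pass the test to the zero set of a function (\S\ref{sc:confine}).
\item We construct a convex core in which no configuration outside $\calD$ passes the test (\S\ref{sc:core}).
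\item We realize the core as such a zero set in $\M$ (\S\ref{sc:assemble}).
\end{enumerate}

\subsection{A test for descent}
\label{sc:test}

A \emph{net} in a Riemannian manifold is a finite family of smooth curves $\gamma_e$, defined on $[0,1]$, with constant speeds $\ell_e>0$ and weights $w_e>0$. A configuration on a weighted graph gives a net: choose a minimizing geodesic for each edge whose endpoints are distinct points of $\M$. Since the graph is connected, this net is empty exactly when $\vct{x}\in\calD$.

For a symmetric $2$-tensor $T$ and a vector field $X$, define
\begin{gather*}
[T]=\frac12\sum_ew_e\int_0^1T(\dot\gamma_e,\dot\gamma_e)\,\de\tau,\qquad
\lambda^X_e(\tau)=\frac{(\Lie_Xg)(\dot\gamma_e(\tau),\dot\gamma_e(\tau))}{2\ell_e},\\
\Var(X)=\sum_ew_e\int_0^1\Bigl(\lambda_e^X-\int_0^1\lambda_e^X\Bigr)^2\de\tau .
\end{gather*}
The function $\lambda_e^X$ is the rate at which the flow of $X$ changes the speed of $\gamma_e$. For the net of a configuration, $[g]=\varphi(\vct{x})$.

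\begin{definition}
A net is \emph{$X$-stable} if $[\Lie_Xg]=0$ and $[\Lie_X^2g]\geq\Var(X)$.
\end{definition}

This property is unchanged when $X$ is multiplied by a nonzero constant.

\begin{lemma}\label{lm:test}
\begin{enumerate}
\item If the net of a configuration is not $X$-stable, then \eqref{eq:descent} holds for $X$ or for $-X$.
\item Let $L=\sum_{a=1}^{p}c_a\Lie_{X_a}^2+\Lie_{X_0}$ with $c_a>0$. Suppose that a net is stable for each of $X_0,\dots,X_p$, and that $(Lg)(\dot\gamma_e,\dot\gamma_e)\leq0$ along all its curves. Then $(Lg)(\dot\gamma_e,\dot\gamma_e)\equiv0$, and each function $\lambda_e^{X_a}$ with $a\geq1$ is constant.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The speed of $\Phi_s^X\circ\gamma_e$ is $v_e=\ell_e+s\lambda_e^X+O(s^2)$. Its length $\int v_e$ bounds the distance between its endpoints, and nodes that coincide continue to coincide under the flow. Since $(\int v_e)^2=\int v_e^2-\int(v_e-\int v_e)^2$, the left-hand side of \eqref{eq:descent} is at most
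\[
\frac12\sum_ew_e\Bigl(\int_0^1v_e\Bigr)^2=\varphi(\vct{x})+s[\Lie_Xg]+\frac{s^2}{2}\bigl([\Lie_X^2g]-\Var(X)\bigr)+O(s^3).
\]
This proves 1). Under the assumptions of 2) we have $0\geq[Lg]\geq\sum_ac_a\Var(X_a)\geq0$, so equality holds throughout.
\end{IEEEproof}

It is therefore enough to find a metric and eight vector fields such that no nonempty net is stable for all of them. The variance term expresses that a spring relaxes when it is stretched unevenly. It is this term that will release a mesh from a minimizing sphere.

\subsection{Confinement to the zero set of a function}
\label{sc:confine}

\begin{definition}\label{def:admissible}
A metric $g_0$ and a smooth function $h:\M\to[0,\infty)$ form an \emph{admissible pair} if the following hold for some $c>0$.
\begin{enumerate}
\item $\hess h\geq0$ on $\{h\leq c\}$, and $\de h\neq0$ on $\{0<h\leq c\}$.
\item $h$ has finitely many critical points in $\{h>c\}$. Each is the origin of a chart $(y_1,\dots,y_n)$ in which $g_0$ is Euclidean and
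\[
h=\mathrm{const}-\tfrac12(y_1^2+\dots+y_p^2)+\tfrac12(y_{p+1}^2+\dots+y_n^2),\qquad p\geq3 .
\]
\end{enumerate}
Here Hessians, gradients and norms refer to $g_0$.
\end{definition}

\begin{proposition}\label{prop:confine}
Let $(g_0,h)$ be admissible. There are vector fields $Y_1,Y_2,Y_3$ such that, for all large $k$, every net in $(\M,e^{kh}g_0)$ that is stable for $Y_1,Y_2,Y_3$ and $\grad h$ lies in $h^{-1}(0)$.
\end{proposition}

\begin{IEEEproof}
Shrink the charts so that they are disjoint and contained in $\{h>c\}$. In each chart let $Y_a=\chi\,\partial_{y_a}$ for $a=1,2,3$, where $0\leq\chi\leq1$ has compact support and equals one near the origin. Let $Y_a=0$ elsewhere. Then $\sum_a(Y_ah)^2\leq\norm{\de h}^2$. Put $g=e^{kh}g_0$ and
\[
L_1=\frac{3}{4k}\sum_{a=1}^3\Lie_{Y_a}^2-\Lie_{\grad h}.
\]
For every vector field $Y$,
\begin{align*}
e^{-kh}\Lie_Yg&=k(Yh)g_0+\Lie_Yg_0,\\
e^{-kh}\Lie_Y^2g&=\bigl(k^2(Yh)^2+kY^2h\bigr)g_0+2k(Yh)\Lie_Yg_0+\Lie_Y^2g_0 .
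\end{align*}
It follows that
\begin{equation}\label{eq:L1}
e^{-kh}L_1g\leq-\frac k4\norm{\de h}^2g_0+H+\frac{3}{4k}\sum_a\Lie_{Y_a}^2g_0,
\end{equation}
where the tensor
\[
H=\frac34\sum_a\bigl((Y_a^2h)g_0+2(Y_ah)\Lie_{Y_a}g_0\bigr)-2\hess h
\]
does not depend on $k$.

On $\{h\leq c\}$ the fields $Y_a$ vanish and $H\leq0$. Hence $L_1g\leq0$ there, and $L_1g$ is negative definite where $0<h\leq c$.

At a critical point in $\{h>c\}$ we have $Y_ah=0$, $Y_a^2h=-1$ and $\hess h\geq-g_0$, so $H\leq(-\frac94+2)g_0=-\frac14g_0$. Thus $H\leq-\frac18g_0$ on an open neighborhood of these points. On the rest of $\{h\geq c\}$, which is compact, $\norm{\de h}$ is bounded away from zero. For large $k$, the right-hand side of \eqref{eq:L1} is therefore negative definite on all of $\{h\geq c\}$. The claim follows from Lemma~\ref{lm:test}.
\end{IEEEproof}

The value of $H$ at the critical points shows where the index enters. Two unstable directions would not be enough, even with $\frac34$ replaced by $1$. All the handles of index two must therefore be placed inside the zero set of $h$.

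\subsection{A convex core without stable nets}
\label{sc:core}

Let $g_S$ be the round metric on the unit sphere $\Sphere{2}$. We write its points as $z=(z_1,z_2,z_3)$ and set
\[
o=(0,0,1),\qquad \rho=\tfrac12(1-z_3).
\]
Let $(u,v)$ be stereographic coordinates with $o$ at infinity, and define
\[
X_1=\partial_u,\qquad X_2=\partial_v,\qquad X_3=u\partial_u+v\partial_v,\qquad L_0=\sum_{a=1}^3\Lie_{X_a}^2+2\Lie_{X_3}.
\]
These fields generate M\"obius transformations, so they extend smoothly to $\Sphere{2}$. They all vanish at $o$. The following identities are verified in Section~\ref{ap:sphere} of the Appendix.

\begin{lemma}\label{lm:sphere}
We have $\Lie_{X_a}g_S=-2z_ag_S$ for $a=1,2,3$. Moreover, $L_0g_S=0$ and $L_0\rho=-4\rho^2$.
\end{lemma}

Given $\eta>0$ and a smooth function $A:\mathbb{R}\to(0,\infty)$, equip $\calQ=\mathbb{R}\times\Sphere{2}$, with coordinates $(t,z)$, with the metric
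\begin{equation}\label{eq:gQ}
g_\calQ=(\eta+\rho)\,\de t^2+A(t)\,g_S .
\end{equation}
We let the fields $X_a$ act on the second factor.

\begin{proposition}\label{prop:core}
No nonempty net in $(\calQ,g_\calQ)$ is stable for all of $X_1,X_2,X_3$ and $t\partial_t$.
\end{proposition}

\begin{IEEEproof}
Suppose that there is such a net. The flows of the $X_a$ preserve $t$, so Lemma~\ref{lm:sphere} gives
\[
L_0g_\calQ=-4\rho^2\de t^2\leq0 .
\]
By Lemma~\ref{lm:test}, along each curve $\gamma_e=(t,z)$ we have $\rho\,\dot t\equiv0$, and the three functions $\lambda_e^{X_a}$ are constant.

Suppose that $\rho>0$ on some open parameter interval. There $\dot t=0$, so $A\,g_S(\dot z,\dot z)=\ell_e^2$, and Lemma~\ref{lm:sphere} gives $\lambda_e^{X_a}=-\ell_ez_a$. Hence $z$ is constant on the interval, as is $t$. This contradicts $\ell_e>0$.

Every curve of the net therefore lies on the line $\mathbb{R}\times\{o\}$. On this line the metric is $\eta\,\de t^2$, so $[\Lie_{t\partial_t}g_\calQ]=2[g_\calQ]>0$. The net is not stable for $t\partial_t$, which is a contradiction.
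\end{IEEEproof}

In $\calQ$ all the spheres $\{t\}\times\Sphere{2}$ are homotopic. We separate them by cutting holes that avoid the line. The holes must leave a convex domain, and this is the purpose of the term $\rho\,\de t^2$ and of the warping function $A$. Let $A$ be the solution of
\begin{equation}\label{eq:ode}
A''=\frac{5}{4A^2}-\frac14,\qquad A(0)=\frac12,\qquad A'(0)=0 .
\end{equation}
It satisfies
\begin{equation}\label{eq:integral}
(A')^2=\frac{21}{4}-\frac A2-\frac{5}{2A}=\frac{(2A-1)(10-A)}{4A}.
\end{equation}
Thus $A$ is even and periodic, with least period $T$. It increases from $\frac12$ to $10$ on $[0,T/2]$, with $A'>0$ in the interior. Let $b\in(0,T/2)$ satisfy $A(b)=\frac34$. For an integer $m\geq1$, define the \emph{core}
\begin{equation}\label{eq:core}
\K_m=\bigl\{(t,z)\in\calQ:\ -b\leq t\leq(m-1)T+b,\ \ A(t)\rho(z)\leq1\bigr\}.
\end{equation}
It contains the $m$ spheres $t=0,T,\dots,(m-1)T$, and narrows to a tube around the line between them.

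\begin{lemma}\label{lm:convex}
The core $\K_m$ is diffeomorphic to $\Sphere{3}$ with the interiors of $m+1$ disjoint smooth closed balls removed. If $\eta>0$ is small enough, its boundary is strictly convex for $g_\calQ$.
\end{lemma}

The proof is in Section~\ref{ap:convex} of the Appendix. From now on, $A$ and such an $\eta$ are fixed.

\subsection{Construction of the metric}
\label{sc:assemble}

The next lemma, proved in Section~\ref{ap:thicken} of the Appendix, is where simple connectivity is used. It rests on the fact that the union of the handles of index at most two is a disk bundle over a core.

\begin{lemma}\label{lm:thicken}
Let $\M$ be closed and simply connected, with $n\geq5$. There are $m\geq1$, an embedding into $\M$ of an open neighborhood $\K^+\subset\calQ$ of $\K_m$, and an admissible pair $(g_0,h)$ on $\M$, such that $g_0$ induces $g_\calQ$ on $\K^+$ and $h^{-1}(0)=\K_m$.
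\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:fields}]
Suppose first that $n\geq5$. Take $(g_0,h)$ from Lemma~\ref{lm:thicken}, and take $g=e^{kh}g_0$ and $Y_1,Y_2,Y_3$ from Proposition~\ref{prop:confine}. Choose smooth vector fields on $\M$ that agree with $X_1,X_2,X_3,t\partial_t$ on a neighborhood of $\K_m$ in $\K^+$, and denote them by the same symbols. Let
\[
\mathcal{F}=\{Y_1,\ Y_2,\ Y_3,\ \grad h,\ X_1,\ X_2,\ X_3,\ t\partial_t\}.
\]

Consider a net that is stable for all these fields. By Proposition~\ref{prop:confine} it lies in $\K_m$. For small times, the flows of the last four fields keep it in $\K^+$. Its stability for these fields can therefore be computed with the metric that $g$ induces on $\K^+$, which is $e^{kh}g_\calQ$. The function $h$ vanishes on $\K_m$, which is the closure of its interior in $\K^+$. Hence $e^{kh}g_\calQ$ and $g_\calQ$ have the same derivatives of all orders at the points of $\K_m$.

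The net is thus stable for $X_1,X_2,X_3,t\partial_t$ in $(\calQ,g_\calQ)$, and it is empty by Proposition~\ref{prop:core}. Lemma~\ref{lm:test} now gives \eqref{eq:descent} for every $\vct{x}\notin\calD$.

If $n=3$, then $\M$ is a sphere. Let $h$ be a Morse function with two critical points and minimum value zero, and let $g_0$ be Euclidean in Morse charts around both. This pair is admissible, and $h^{-1}(0)$ is a point, which contains no nonempty net. Proposition~\ref{prop:confine} and Lemma~\ref{lm:test} give the result.

If $n=2$, take the round metric and regard $\Sphere{2}$ as the slice $t=0$ of \eqref{eq:gQ} with $A\equiv1$. A net in this slice is automatically stable for $t\partial_t$, so Proposition~\ref{prop:core} and Lemma~\ref{lm:test} give the result. There is no closed simply connected manifold with $n=1$.
\end{IEEEproof}

The same metric works for robust versions of the cost, including the sum of the unsquared distances.

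\begin{corollary}
Let $g$ be the metric of Theorem~\ref{thm:fields}, and let each $f_{ij}:[0,\infty)\to\mathbb{R}$ be concave and strictly increasing. On any connected graph, every local minimizer of $\sum_{\{i,j\}\in E}f_{ij}(d^2(x_i,x_j))$ belongs to $\calD$.
\end{corollary}

\begin{IEEEproof}
Let $\vct{x}\notin\calD$. If $x_i\neq x_j$, let $w_{ij}>0$ be a supergradient of $f_{ij}$ at $d^2(x_i,x_j)$. Otherwise let $w_{ij}=1$; such an edge keeps length zero under any flow. By concavity, the change of the new cost along the flow in \eqref{eq:descent} is at most twice the change of the weighted cost \eqref{eq:cost}, which is negative.
\end{IEEEproof}

\section{CONVERGENCE TO A SINGLE CONSENSUS CONFIGURATION}
\label{sc:convergence}

In this section $n$ is arbitrary and the weights are equal to one. We write $\vct{\zeta}(l)$ for the vector with components $\sigma r_i(l)\xi_i(l)$, and $\bar r(l)=\max_ir_i(l)\leq R$. Then $\norm{\vct{\zeta}(l)}^2\leq N\sigma^2\bar r(l)^2$. For $\vct{x}\in\Omega$ and $0\leq\varepsilon\leq1/\mu$, Lemma~\ref{lm:estimates} gives
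\begin{equation}\label{eq:step}
\varphi\bigl(\exp_{\vct{x}}\varepsilon(\vct{\zeta}-\grad\varphi)\bigr)\leq\varphi(\vct{x})-\frac\varepsilon2\norm{\grad\varphi}^2+\frac\varepsilon2\norm{\vct{\zeta}}^2 .
\end{equation}

\subsection{Global convergence}

\begin{thm}\label{thm:convergence}
Suppose that $\varphi$ has no spurious local minimizer. Let $0<\varepsilon\leq1/\mu$ and $0<\sigma\leq r_0/(2RND)$. From every initial condition, the states of \eqref{eq:radius}--\eqref{eq:protocol} converge almost surely to a common point. The convergence is exponential after a random time whose distribution has an exponential tail.
\end{thm}

\begin{IEEEproof}
We proceed in three steps.

\emph{Step 1: almost surely, $\vct{x}(l)\in\Omega$ for all $l\geq1$.} Fix an edge $\{i,j\}$. If $r_i(l)=r_j(l)=0$, the two nodes coincide and do not move. Suppose instead that, say, $r_i(l)>0$. The critical points of the exponential map form a null set, so $x_i(l+1)$ has an absolutely continuous law given the past and $x_j(l+1)$. It therefore misses the cut locus of $x_j(l+1)$, which is a null set.

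\emph{Step 2: the states converge once $\varphi\leq\beta$.} Let $\theta=\varepsilon/(4ND)$ and $\varphi_l=\varphi(\vct{x}(l))$. If $\varphi_l\leq\beta$, then \eqref{eq:step} and Lemma~\ref{lm:estimates} give
\[
\varphi_{l+1}\leq(1-\theta)\varphi_l+\tfrac12\varepsilon N\sigma^2\bar r(l)^2 .
\]
The bound on $\sigma$ implies $\frac12\varepsilon N\sigma^2R^2\leq\theta\beta$ and $\varepsilon N\sigma^2\leq\theta/2$. The first inequality shows that the set $\{\varphi\leq\beta\}$ is invariant.

Now let $M_l=\max\{\varphi_l,\bar r(l-1)^2/8\}$. By \eqref{eq:radius},
\[
\bar r(l)^2\leq\max\{2\varphi_l,\ \bar r(l-1)^2/4\}\leq2M_l .
\]
The second inequality then gives $M_{l+1}\leq(1-\theta/2)M_l$. Each step of \eqref{eq:protocol} has length $O(\sqrt{M_l})$, so all the states converge exponentially. Their limits agree because $\varphi_l\to0$.

\emph{Step 3: the set $\{\varphi\leq\beta\}$ is reached.} Suppose that it has not been reached by time $l>D$. At time $l-D$, some edge had length at least $\sqrt{2\beta/|E|}$. By \eqref{eq:radius},
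\[
a\leq\sigma r_i(l)\leq\sigma R\quad\text{for all }i,\qquad\text{where }a=\sigma2^{-D}\sqrt{2\beta/|E|}.
\]
Hence the conditional density of $\vct{\zeta}(l)$ is bounded below by a positive constant on the ball $\norm{\vct{\zeta}}\leq a$. We claim that there are constants $p,c>0$ such that $\varphi_{l+1}\leq\varphi_l-c$ with conditional probability at least $p$.

If $\norm{\grad\varphi}\geq a/2$, the claim follows from \eqref{eq:step} on the event $\norm{\vct{\zeta}}\leq a/4$. Otherwise, the step $\vct{v}=\varepsilon(\vct{\zeta}-\grad\varphi)$ has density bounded below on the ball $\norm{\vct{v}}\leq\varepsilon a/2$. The function
\[
\vct{x}\longmapsto\varphi(\vct{x})-\min_{\norm{\vct{v}}\leq\varepsilon a/4}\varphi(\exp_{\vct{x}}\vct{v})
\]
is continuous. It is positive on the compact set $\{\varphi\geq\beta\}$, which contains no local minimizer, so it is at least some $2c>0$ there. The functions $\varphi\circ\exp_{\vct{x}}$ are Lipschitz on bounded sets, uniformly in $\vct{x}$. Hence the set $\norm{\vct{v}}\leq\varepsilon a/2$ contains a ball of fixed radius on which the cost drops by at least $c$. This proves the claim.

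Since $\varphi$ is bounded, a fixed number $K$ of consecutive drops brings the cost below $\beta$. Each block of $K$ iterations therefore reaches $\{\varphi\leq\beta\}$ with conditional probability at least $p^K$.
\end{IEEEproof}

\subsection{Lack of convergence without simple connectivity}

The existence of the spurious minimizer below is due to Markdahl \cite{Mar18,Mar19}. We include the argument to show that small perturbations do not help.

\begin{proposition}\label{prop:obstruction}
Suppose that $\M$ is not simply connected, and let $g$ be any metric. On every sufficiently long cycle, $\varphi$ has a spurious local minimizer. Moreover, there is a compact set, disjoint from $\calD$ and with nonempty interior, that is invariant under \eqref{eq:protocol} for all $\varepsilon\in(0,1/\mu]$ and all sufficiently small $\sigma$.
\end{proposition}

\begin{IEEEproof}
Let $\iota$ be the injectivity radius and $\mathcal{U}=\{\varphi<\iota^2/2\}\subset\Omega$. On $\mathcal{U}$, the closed geodesic polygon through the nodes depends continuously on $\vct{x}$. The set $\mathcal{U}'$ where this polygon is not contractible is thus open and closed in $\mathcal{U}$, and disjoint from $\calD$. It is nonempty for large $N$: placing the nodes evenly along a noncontractible loop of length $\ell$ gives $\varphi\leq\ell^2/(2N)$.

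By Sard's theorem, $\varphi|_{\mathcal{U}}$ has a regular value $\beta'$ with $\inf_{\mathcal{U}'}\varphi<\beta'<\iota^2/2$. The set $\mathcal{C}=\mathcal{U}'\cap\{\varphi\leq\beta'\}$ is compact and has nonempty interior. A minimizer of $\varphi$ on $\mathcal{C}$ is a spurious local minimizer.

By compactness, there is $c>0$ such that each point of $\mathcal{C}$ satisfies $\varphi\leq\beta'-c$ or $\norm{\grad\varphi}^2\geq c$. Suppose that $N\sigma^2R^2\leq c$. Applying \eqref{eq:step} with every step size in $[0,\varepsilon]$, and recalling that $\varepsilon\leq1$, we see that the whole geodesic from $\vct{x}(l)\in\mathcal{C}$ to $\vct{x}(l+1)$ stays in $\{\varphi\leq\beta'\}$. It therefore stays in $\mathcal{C}$.
\end{IEEEproof}

Theorems~\ref{thm:fields} and~\ref{thm:convergence} and Proposition~\ref{prop:obstruction} together prove Theorem~\ref{thm:main}.

\section{CONCLUSIONS}

Outside dimension four, the fundamental group alone decides whether some metric frees Riemannian consensus of spurious minima on all networks. The metric is constructed rather than prescribed, which cannot be avoided in view of \cite{Mar18}.

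Three questions remain open. The first is dimension four, where Theorem~\ref{thm:smale} is not available and the $2$-handles can be knotted and linked. Our argument for $n=3$ covers the standard $\Sphere{4}$. For any other closed simply connected $4$-manifold, Theorem~\ref{thm:main} applies to $\M\times\Sphere{2}$, that is, after giving each node an auxiliary unit vector. The second question is whether the unperturbed iteration converges from almost every initial condition. We have shown that its fixed points in $\Omega\setminus\calD$ are unstable, but we have not proved this stronger statement. The third is the time needed to reach a neighborhood of consensus, for which our proof gives no polynomial bound in $N$.

\appendix

\subsection{Estimates on the cost and proof of Lemma~\ref{lm:estimates}}
\label{ap:estimates}

Let $\gamma:[0,1]\to\M$ be a minimizing geodesic from $x$ to $y$, and let $v\in T_x\M$ and $w\in T_y\M$. Let $W$ be the field along $\gamma$ that interpolates linearly between $v$ and $w$ in a parallel frame.

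The energy $\frac12\int_0^1\norm{\dot\alpha}^2$ of the curve $\alpha(\tau)=\exp_{\gamma(\tau)}W(\tau)$ is an upper bound for $\frac12d^2(\exp_xv,\exp_yw)$. It depends smoothly on $(\dot\gamma(0),v,w)$, and $\dot\gamma(0)$ ranges over a compact subset of $T\M$. Taylor's theorem and the first variation formula give, for $\norm{v}^2+\norm{w}^2\leq1$,
\[
\tfrac12d^2(\exp_xv,\exp_yw)\leq\tfrac12d^2(x,y)-\langle\dot\gamma(0),v\rangle+\langle\dot\gamma(1),w\rangle+\tfrac{\mu_0}{2}\bigl(\norm{v}^2+\norm{w}^2\bigr).
\]
Since $d\leq R$, this holds for all $v,w$ after $\mu_0$ is enlarged. Summing over the edges proves 1).

For 2), choose $r_0$ so that $2r_0$ is below the injectivity radius and $\hess\frac12d^2(\cdot,y)\geq\frac12g$ on the ball of radius $2r_0$ around each $y\in\M$. Suppose that $\varphi(\vct{x})\leq\beta$. As in \cite{TAV13}, the Cauchy--Schwarz inequality along a shortest path of $G$ gives
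\[
d^2(x_i,x_j)\leq2D\varphi(\vct{x})\leq r_0^2\quad\text{for all }i,j .
\]
Thus $\vct{x}\in\Omega$, and the net of $\vct{x}$ lies in the ball of radius $2r_0$ around $x_1$. Let $Z=\grad\frac12d^2(\cdot,x_1)$ on this ball. The derivative of $\varphi$ in the direction $(Z(x_i))_{i\in V}$ is $[\Lie_Zg]\geq\varphi(\vct{x})$, and this direction has squared norm at most $2ND\varphi(\vct{x})$. The Cauchy--Schwarz inequality completes the proof.

\subsection{Identities on the sphere and proof of Lemma~\ref{lm:sphere}}
\label{ap:sphere}

In stereographic coordinates,
\[
\rho=\frac{1}{1+u^2+v^2},\qquad z=(2u\rho,\ 2v\rho,\ 1-2\rho),\qquad g_S=4\rho^2(\de u^2+\de v^2).
\]
Differentiation gives
\begin{align*}
X_1\rho&=-z_1\rho,& X_2\rho&=-z_2\rho,& X_3\rho&=-(1+z_3)\rho,\\
X_1z_1&=2\rho-z_1^2,& X_2z_2&=2\rho-z_2^2,& X_3z_3&=1-z_3^2 .
\end{align*}
The fields $X_1$ and $X_2$ preserve $\de u^2+\de v^2$, while $\Lie_{X_3}$ multiplies it by two. The first row then gives $\Lie_{X_a}g_S=-2z_ag_S$. The second row gives $\sum_aX_az_a=4\rho$. Therefore
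\[
L_0g_S=\Bigl(\sum_a(4z_a^2-2X_az_a)-4z_3\Bigr)g_S=(4-8\rho-4z_3)g_S=0 .
\]
Finally, $X_a^2\rho=(2z_a^2-2\rho)\rho$ for $a=1,2$, and $X_3^2\rho=(2z_3^2+2z_3)\rho$. Hence
\[
L_0\rho=(2-4\rho+2z_3)\rho-2(1+z_3)\rho=-4\rho^2 .
\]

\subsection{Convexity of the core and proof of Lemma~\ref{lm:convex}}
\label{ap:convex}

Let $J=[-b,(m-1)T+b]$ and $f=A\rho$. The set $\{f\geq1\}$ is given in stereographic coordinates by
\[
u^2+v^2\leq A(t)-1 .
\]
Over $J$ it has $m-1$ components, one around each maximum of $A$. They are disjoint from the two end slices, where $A=\frac34$. By \eqref{eq:integral}, $A'\neq0$ wherever $A=1$. So $\de f\neq0$ on $\{f=1\}$, and each component is a solid of revolution diffeomorphic to a closed $3$-ball. Since $J\times\Sphere{2}$ is $\Sphere{3}$ minus two open balls, the first claim follows.

In the rest of this proof, $\nabla$ and $\norm{\cdot}$ refer to $g_S$. Geodesics $s\mapsto(t,z)$ of \eqref{eq:gQ} satisfy
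\begin{equation}\label{eq:geodesic}
\frac{\de}{\de s}\bigl((\eta+\rho)\dot t\bigr)=\tfrac12A'\norm{\dot z}^2,\qquad
\nabla_{\dot z}(A\dot z)=\tfrac12\dot t^{\,2}\,\nabla\rho .
\end{equation}
Where a geodesic is tangent to a slice, the first equation shows that $\ddot t$ has the sign of $A'$. We have $A'<0$ at the left end of $J$ and $A'>0$ at the right end. Both end slices are therefore strictly convex, for every $\eta>0$.

The rest of the boundary is the compact set $\Sigma=\{f=1,\ t\in J\}$, on which $\rho\geq\frac1{10}$. Near $\Sigma$, formula \eqref{eq:gQ} defines a metric also for $\eta=0$, and this metric depends smoothly on $\eta$. It suffices to show that $\hess f$ is positive definite at the points of $\Sigma$ when $\eta=0$.

On the sphere, $\norm{\nabla\rho}^2=\rho(1-\rho)$ and $\nabla^2\rho=(\frac12-\rho)g_S$. Differentiating $\dot f=A'\cdot(\rho\dot t)+\langle\nabla\rho,A\dot z\rangle$ and using \eqref{eq:geodesic} with $\eta=0$, we obtain
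\[
\ddot f=\rho\Bigl(A''+\frac{1-\rho}{2}\Bigr)\dot t^{\,2}+\frac12\bigl((A')^2+A-2A\rho\bigr)\norm{\dot z}^2 .
\]
On $\Sigma$ we have $\rho=1/A$ and $A\geq1$. By \eqref{eq:ode} and \eqref{eq:integral},
\begin{align*}
A''+\frac{1-\rho}{2}&=\frac54\Bigl(\rho-\frac15\Bigr)^2+\frac15>0,\\
(A')^2+A-2A\rho&=\frac{13}{4}+\frac A2-\frac{5}{2A}\geq\frac54 .
\end{align*}
Both coefficients are positive, as required.

\subsection{Thickening the core and proof of Lemma~\ref{lm:thicken}}
\label{ap:thicken}

\myparagraph{The $2$-handles as a disk bundle} Take the decomposition of Theorem~\ref{thm:smale}. After inserting a cancelling pair of handles of indices $2$ and $3$, we may assume that it has $m\geq1$ handles of index two. Let $\M_2$ be the union of these handles and the $0$-handle.

By Lemma~\ref{lm:convex}, $\K_m$ is obtained from the ball $B^3$ by attaching $m$ handles $B^2\times B^1$ along disjoint circles $C_1,\dots,C_m\subset\partial B^3$. Identify the $0$-handle of $\M$ with $B^3\times B^{n-3}$, with its corners rounded. Its boundary is a sphere of dimension at least four, in which any two embeddings of $m$ circles are ambient isotopic. We may thus assume that the $2$-handles of $\M$ are attached along the circles $C_i\times\{0\}$.

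After reflecting a coordinate of a handle if necessary, its framing differs from the product framing by an element of $\pi_1(SO(n-2))$. Since $n\geq5$, the map
\[
\pi_1(SO(n-3))\to\pi_1(SO(n-2))
\]
is onto, so this element is represented by a loop in $SO(n-3)$. Use these loops to glue the trivial bundles of rank $n-3$ over $B^3$ and over the handles $B^2\times B^1$. The result is a Euclidean vector bundle $\calB$ over $\K_m$. Its disk bundle consists of $B^3\times B^{n-3}$ and $m$ handles $B^2\times B^1\times B^{n-3}$, attached along the same framed circles as those of $\M_2$. With its corners rounded, it is diffeomorphic to $\M_2$.

\myparagraph{A convex function on the base} Let $\delta$ be the signed distance to $\partial\K_m$ in $(\calQ,g_\calQ)$, positive outside $\K_m$. By strict convexity there are $\kappa,\delta_0>0$ such that, on $\{0\leq\delta\leq\delta_0\}$, the function $\delta$ is smooth and
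\[
\hess\delta\geq\kappa(g_\calQ-\de\delta^2).
\]
Let $\psi(\delta)=e^{-1/\delta}$ for $\delta>0$, and $\psi(\delta)=0$ otherwise. Shrink $\delta_0$ so that $\psi''\geq\kappa\psi'$ on $[0,\delta_0]$. Then $h_0=\psi(\delta)$ is smooth on $\{\delta\leq\delta_0\}$, vanishes exactly on $\K_m$, and satisfies
\begin{equation}\label{eq:h0}
\hess h_0\geq\kappa\norm{\de h_0}\,g_\calQ .
\end{equation}

\myparagraph{A convex function on the bundle} Extend $\calB$ over $\{\delta\leq\delta_0\}$ by means of the collar, and choose a metric connection on it, with curvature $F$. We write points of the total space as $(q,y)$, with $q$ in the base and $y$ in the fiber, and we write $y'$ for the covariant derivative along a curve. Let $g_0$ be the connection metric, in which a curve has squared speed $\norm{\dot q}^2+\norm{y'}^2$. It induces $g_\calQ$ on the zero section. Define
\[
h(q,y)=h_0(q)+\tfrac12\norm{y}^2 .
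\]
This function vanishes exactly on $\K_m$ and has no other critical points.

Varying the energy of a curve in the vertical and horizontal directions gives the geodesic equations
\[
y''=0,\qquad\langle\nabla_{\dot q}\dot q,W\rangle=\langle F(W,\dot q)y,y'\rangle\quad\text{for all }W.
\]
Hence $\norm{\nabla_{\dot q}\dot q}\leq C\norm{y}\norm{\dot q}\norm{y'}$ for a constant $C$. By \eqref{eq:h0}, along every geodesic,
\[
\ddot h\geq\kappa\norm{\de h_0}\norm{\dot q}^2-C\norm{\de h_0}\norm{y}\norm{\dot q}\norm{y'}+\norm{y'}^2 .
\]
The right-hand side is nonnegative whenever $C^2\norm{y}^2\norm{\de h_0}\leq4\kappa$. For a sufficiently small $c\in(0,\psi(\delta_0))$, we therefore have $\hess h\geq0$ on the compact set $\{h\leq c\}$.

\myparagraph{Extension to $\M$} The set $\{h\leq c\}=\{\norm{y}^2\leq2(c-h_0(q))\}$ is the disk bundle of $\calB$ over a collared copy of $\K_m$, with its corners rounded. We identify it with $\M_2$.

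The remaining handles of $\M$ have index at least three. They give a Morse function on the closure of $\M\setminus\M_2$ that equals $c$ on the boundary, is regular there, exceeds $c$ in the interior, and has only critical points of index at least three. Gluing along the gradient collars of the two functions extends $h$ smoothly to $\M$ \cite[Theorem 1.4 and Lemma 3.7]{Mil65}.

Finally, extend $g_0$ from $\M_2$ to a metric on $\M$ that is Euclidean in a Morse chart around each new critical point. The pair $(g_0,h)$ is admissible, and we take $\K^+$ to be the part of the zero section on which $h_0<c$. This proves the lemma.

\end{document}
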